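\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\RP}{R_{\textnormal{Pois}}}
\newcommand{\Ber}{\textnormal{Ber}}

\begin{document}

\title{Covering Poisson Points with Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A Poisson process of intensity $\lambda$ is observed on $[0,T]$.
  From a binary description of it, a reconstructor must find a set
  that misses no point and has expected measure at most $DT$.
  Lapidoth, Mal\"ar, and Wang proved that, for $D<1$ and large $T$,
  the optimal rate is $-\lambda\log D$ bits per second. We give a
  short proof that needs neither time discretization nor random
  coding. Repeatedly cutting intervals in the ratio $D:(1-D)$ produces
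  explicit sets of measure $DT$ that cover $n$ uniform points
  independently of one another, each with probability $D^n$. Hence
  about $D^{-n}$ of these sets suffice, and the union bound shows that
  about as many are needed. The same sets also yield the known results
  on arbitrary patterns and on side-information.
\end{abstract}

\section{Introduction}

Finitely many points in $[0,T]$ are shown to an encoder, which sends
$TR$ bits to a reconstructor. The reconstructor must answer with a set
that contains every point, and it is charged the fraction of $[0,T]$
that this set occupies. Lapidoth, Mal\"ar, and Wang \cite{lmw11,lmw15}
posed this problem and solved it for the Poisson process of intensity
$\lambda$: as $T\to\infty$, an expected charge $D<1$ can be approached
if and only if $R\ge-\lambda\log D$. The purpose of this paper is to
simplify the proof of this theorem.

The proof in \cite{lmw11} divides time into slots, shows by
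approximating measurable sets that this is asymptotically harmless,
and applies Shannon's rate-distortion theorem. Shende and Wagner
\cite[Corollary~3]{sw} obtain the theorem from a more general one,
whose proof uses stochastic intensities. For the converse there is a
simpler volume argument: a set of measure $aT$ contains $n$ uniform
points with probability $a^n$. It appears in Shen, Moser, and Pfister
\cite{smp}, who point to similar arguments by Mazumdar and Wang
\cite{mw} and by the authors of \cite{lmw15}. Its discrete counterpart
is the counting bound for approximate membership testers
\cite{carter}. Our converse is this argument, written out for expected
distortion.

The shortest complete proof that we can assemble from earlier work
combines the volume argument with the random code of
\cite[Section~IV]{lmw11}. Its direct part introduces slots, draws a
codebook at random, computes the conditional mean size of the selected
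codeword, lets the slots shrink, and extracts a deterministic code. We
remove all five steps. The observation is that the independence which
a random codebook is meant to supply is already present in the source:
the digits of a uniform point are independent. We take the $m$th
codeword to be the set of times whose $m$th digit, in a biased binary
expansion, equals one. Every such set has measure exactly $DT$, and
the probability that none of them covers the pattern is given by an
exact formula.

The independence of digits is classical; see Kac \cite{kac}. The
closest construction we know of is Wyner's code for the Poisson
channel \cite{wyner}, which allots one subinterval of $[0,T]$ to each
binary vector of a given length and weight. Ours allots one to every
binary vector of a given length, in proportion to its Bernoulli
probability. We are not aware of an earlier use of either construction
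for the covering problem. Keeping $[0,T]$ as a reserve codeword is an
idea from \cite{lmw11}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:poisson}
contains the main theorem and its entire proof. The remaining sections
are not needed for it. They recover the other theorems of \cite{lmw11}
from the same sets: those on general processes and adversarial
patterns in Section~\ref{sec:general}, and those on side-information
in Section~\ref{sec:wz}.

\section{Notation}\label{sec:notation}

A point pattern is a finite subset of $[0,T]$. It is written
$\mathbf{x}$ when fixed and $\X$ when random. A set $\A$ \emph{covers}
$\mathbf{x}$ if $\mathbf{x}\subseteq\A$. Lebesgue measure is denoted
by $\mu$, and logarithms are to base~$2$. By ``$n$ uniform points'' we
mean $n$ independent and identically distributed (IID) points, each
uniform on $[0,T]$. A $\Ber(p)$ random variable equals $1$ with
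probability $p$ and $0$ otherwise.

\section{Covering the Poisson Process}\label{sec:poisson}

Let $\X$ be a homogeneous Poisson process of intensity $\lambda$ on
$[0,T]$, and let $N$ be its number of points. We use two standard
facts. First, given $N=n$, the process is distributed as $n$ uniform
points \cite[Section~2.4]{kingman}. Second, $N$ has mean and variance
$\lambda T$, so $N/T\to\lambda$ in probability as $T\to\infty$.

In a code of rate $R\ge0$, the encoder maps the pattern to one of at
most $2^{TR}$ messages, and the reconstructor maps the message to a
Lebesgue-measurable set $\hat\A\subseteq[0,T]$. The distortion is
\begin{equation*}
  d(\mathbf{x},\hat\A)\triangleq
  \begin{cases}
    \mu(\hat\A)/T, & \mathbf{x}\subseteq\hat\A,\\
    \infty, & \text{otherwise.}
  \end{cases}
\end{equation*}
The pair $(R,D)$ is \emph{achievable} if, for each $\epsilon>0$ and
all sufficiently large $T$, some code of rate $R+\epsilon$ has
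expected distortion at most $D+\epsilon$. Let $R(D,\lambda)$ be the
least such $R$, and put
\begin{equation*}
  \RP(D,\lambda)\triangleq\max\{0,-\lambda\log D\}.
\end{equation*}

\begin{thm}[{\cite[Theorem~1]{lmw11}}]\label{thm:poisson}
  For every $D>0$ and $\lambda>0$,
  \begin{equation*}
    R(D,\lambda)=\RP(D,\lambda).
  \end{equation*}
\end{thm}

If $D\ge1$, the output $[0,T]$ meets the constraint at rate zero. We
therefore assume $0<D<1$ in all the proofs of this paper. We first
describe the code and record its one relevant property.

\emph{Scheme~1:} Start with the single interval $[0,T)$. At step
$m=1,\ldots,M$, cut every current interval into two half-open
intervals, the left one having a fraction $D$ of its length. Let
$\A_m$ be the union of the left pieces made at step $m$; see
Figure~\ref{fig:sets}. The encoder sends the least $m$ for which
$\A_m$ covers the pattern, and the reconstructor outputs $\A_m$. If
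there is no such $m$, the message is $0$ and the output is $[0,T]$.

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{0.26cm}
\begin{picture}(31,10)(-3,-0.5)
  \put(-3,7){$\mathbf{x}$}
  \put(-3,4.6){$\A_1$}
  \put(-3,2.6){$\A_2$}
  \put(-3,0.6){$\A_3$}
  \multiput(0,1)(0,2){4}{\line(1,0){27}}
  \put(-0.3,7.6){$0$}
  \put(26.5,7.6){$T$}
  \put(5,7){\circle*{0.6}}
  \put(14,7){\circle*{0.6}}
  \put(20,7){\circle*{0.6}}
  \multiput(5,0.2)(0,0.6){11}{\line(0,1){0.25}}
  \multiput(14,0.2)(0,0.6){11}{\line(0,1){0.25}}
  \multiput(20,0.2)(0,0.6){11}{\line(0,1){0.25}}
  \linethickness{1.1mm}
  \put(0,5){\line(1,0){18}}
  \put(0,3){\line(1,0){12}}
  \put(18,3){\line(1,0){6}}
  \put(0,1){\line(1,0){8}}
  \put(12,1){\line(1,0){4}}
  \put(18,1){\line(1,0){4}}
  \put(24,1){\line(1,0){2}}
\end{picture}
\caption{The first three sets for $D=2/3$. Here the encoder sends $3$.}
\label{fig:sets}
\end{figure}

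\begin{lem}\label{lem:indep}
  Each $\A_m$ has measure $DT$. For $n$ uniform points, the $M$ events
  ``$\A_m$ covers the points'' are independent, and each has
  probability $D^n$.
\end{lem}

\begin{IEEEproof}
  Before step $m$, the current interval containing a uniform point
  determines which of $\A_1,\ldots,\A_{m-1}$ contain it. Given this
  interval, the point lies in $\A_m$ with probability $D$. So its $M$
  membership indicators are IID $\Ber(D)$. The indicators of $n$
  independent points thus form an $n\times M$ array of IID $\Ber(D)$
  entries, and $\A_m$ covers the points exactly when column $m$
  contains only ones.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:poisson}]
  Since $N/T\to\lambda$, for any real $R$ and any $a\in(0,1)$ we have,
  in probability as $T\to\infty$,
  \begin{equation}\label{eq:threshold}
    2^{TR}a^N=2^{T\left(R+\frac NT\log a\right)}\to
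    \begin{cases}
      \infty, & R>-\lambda\log a,\\
      0, & R<-\lambda\log a.
    \end{cases}
  \end{equation}

  \emph{Direct part.} Let $R>-\lambda\log D$, and use Scheme~1 with
  $M=\lfloor2^{TR}\rfloor-1$. The distortion is $D$ if some $\A_m$
  covers $\X$, and $1$ otherwise. By Lemma~\ref{lem:indep},
  \begin{equation*}
    \E\bigl[d(\X,\hat\A)\bigr]
    \le D+\E\bigl[(1-D^N)^M\bigr]
    \le D+\E\bigl[e^{-MD^N}\bigr].
  \end{equation*}
  This tends to $D$ by \eqref{eq:threshold} and bounded convergence.

  \emph{Converse.} Let $R<-\lambda\log D$. Choose $\epsilon>0$ so
  small that $a\triangleq D+2\epsilon$ satisfies $a<1$ and
  $R+\epsilon<-\lambda\log a$. A code of rate $R+\epsilon$ incurs
  distortion at most $a$ only if one of its sets of measure at most
  $aT$ covers $\X$. Given $N$, each such set does so with probability
  at most $a^N$. By the union bound,
  \begin{equation}\label{eq:converse}
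    \Pr\bigl[d(\X,\hat\A)\le a\bigr]
    \le\E\bigl[\min\{1,2^{T(R+\epsilon)}a^N\}\bigr].
  \end{equation}
  The right-hand side does not depend on the code, and it tends to $0$
  by \eqref{eq:threshold} and bounded convergence. So, for large $T$,
  every such code has expected distortion at least
  $a\Pr[d(\X,\hat\A)>a]>D+\epsilon$, and $(R,D)$ is not achievable.
\end{IEEEproof}

\section{Covering Other Processes and Adversarial Patterns}
\label{sec:general}

Let $\mathbf{Y}$ be a point process whose number of points
$N_{\mathbf{Y}}(T)$ in $[0,T]$ satisfies, for every $\delta>0$,
\begin{equation}\label{eq:general}
  \lim_{T\to\infty}
  \Pr\bigl[N_{\mathbf{Y}}(T)>(\lambda+\delta)T\bigr]=0.
\end{equation}

\begin{thm}[{\cite[Theorem~2]{lmw11}}]\label{thm:general}
  Under \eqref{eq:general}, $(\RP(D,\lambda),D)$ is achievable for
  $\mathbf{Y}$.
\end{thm}

As in \cite{lmw11}, this follows from a worst-case statement. A
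\emph{random code} is drawn by the encoder and the reconstructor
together, independently of the pattern. It must meet the distortion
constraint for every permitted pattern, on average over the draw.

\begin{thm}[{\cite[Theorem~3]{lmw11}}]\label{thm:arbitrary}
  Random codes achieve $(\RP(D,\lambda),D)$ on the patterns with at
  most $\lambda T$ points.
\end{thm}

A fixed pattern supplies no randomness, so we first turn it into
uniform points. The resulting codebook has the same distribution as
the slotted random codebook of \cite{lmw11}, and we claim no new idea
in this section.

\emph{Scheme~2:} Partition $[0,T]$ into $K=\lceil T^2\rceil$ slots of
equal length, and label the slots with $K$ uniform points known to
both parties. Let $\pi(t)$ be the label of the slot containing $t$.
Given a pattern $\mathbf{z}$, apply Scheme~1 to $\pi(\mathbf{z})$, and
replace its output $\hat\A$ by $\pi^{-1}(\hat\A)$.

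\begin{IEEEproof}[Proof of Theorem~\ref{thm:arbitrary}]
  The output always covers $\mathbf{z}$. If $\mathbf{z}$ occupies
  $n\le\lambda T$ slots, then $\pi(\mathbf{z})$ consists of $n$
  uniform points, so the message is $0$ with probability
  $(1-D^n)^M$. The message depends only on the labels of the occupied
  slots. Given any nonzero message, each other slot therefore belongs
  to the output with probability $D$. Hence the expected distortion is
  at most
  \begin{equation*}
    D+\lambda T/K+e^{-MD^{\lambda T}}.
  \end{equation*}
  This tends to $D$ if $M=\lfloor2^{TR}\rfloor-1$ and
  $R>-\lambda\log D$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
  Given $R>-\lambda\log D$, choose $\delta>0$ with
  $R>-(\lambda+\delta)\log D$. The distortion of Scheme~2 never
  exceeds $1$. By \eqref{eq:general} and the preceding bound with
  $\lambda+\delta$ in place of $\lambda$, its average over
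  $\mathbf{Y}$ and the labels is at most $D+o(1)$. For each $T$, fix
  labels that do no worse than this average.
\end{IEEEproof}

\section{The Reconstructor Knows Some of the Points}\label{sec:wz}

Now let each point of the Poisson process $\X$ be revealed to the
reconstructor independently with probability $p$. The encoder is not
told which points were revealed. The output may depend on both the
message and the revealed pattern. Let
$R_{\textnormal{WZ}}(D,\lambda,p)$ be the least achievable rate in
this setting.

\begin{thm}[{\cite[Theorem~4]{lmw11}}]\label{thm:wz}
  For $D,\lambda>0$ and $p\in[0,1]$,
  \begin{equation*}
    R_{\textnormal{WZ}}(D,\lambda,p)=\RP\bigl(D,(1-p)\lambda\bigr).
  \end{equation*}
\end{thm}

\begin{thm}[{\cite[Theorem~5]{lmw11}}]\label{thm:wzadv}
  Random codes achieve $(\RP(D,\nu),D)$ on the patterns with at most
  $\lambda T$ points, for every choice of revealed points that leaves
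  at most $\nu T$ of them hidden.
\end{thm}

Following \cite{lmw11}, we use Wyner-Ziv binning \cite{wz}, here
applied to the sets of Scheme~1.

\emph{Scheme~3:} Construct $\A_1,\ldots,\A_{ML}$ as in Scheme~1, and
group them into $M$ bins of $L$ sets. The encoder finds the least $J$
for which $\A_J$ covers the pattern and sends the number of its bin.
The reconstructor outputs the union of those sets in the bin that
cover the revealed points. If there is no such $J$, the message is $0$
and the output is $[0,T]$. In both cases the output covers the whole
pattern.

\begin{lem}\label{lem:bin}
  Apply Scheme~3 to $n$ uniform points, the first $s$ of which are
  revealed. Then $J$ exists and the output is $\A_J$, except with
  probability at most
  \begin{equation}\label{eq:bin}
    e^{-MLD^n}+(L-1)D^s.
  \end{equation}
\end{lem}

\begin{IEEEproof}
  By Lemma~\ref{lem:indep}, the first term bounds the probability that
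  $J$ does not exist. Now condition on $J=j$, and recall that the
  columns of the indicator array are independent. For $i>j$, column
  $i$ is unaffected, so $\A_i$ covers the revealed points with
  probability $D^s$. For $i<j$, column $i$ is conditioned to contain a
  zero, so this probability is $(D^s-D^n)/(1-D^n)\le D^s$. Summing
  over the other $L-1$ sets in the bin gives the second term.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:wzadv}]
  Let $R>-\nu\log D$ and $M=\lfloor2^{TR}\rfloor-1$. Use Scheme~2 with
  Scheme~3 in place of Scheme~1. Suppose that the pattern occupies $n$
  slots, of which $s$ contain a revealed point, so that
  $n-s\le\nu T$. The encoder also sends $n$, at a cost of $O(\log T)$
  bits, and both parties set $L=\lceil D^{\nu T-n}/T\rceil$. Then
  \eqref{eq:bin} is at most
  \begin{equation*}
    e^{-MD^{\nu T}/T}+1/T,
  \end{equation*}
  which tends to $0$. The output of Scheme~3 depends only on the
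  labels of the occupied slots. As in the proof of
  Theorem~\ref{thm:arbitrary}, the expected distortion is therefore at
  most $D+\lambda T/K+o(1)$, uniformly over the pattern and the
  revealed points.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:wz}]
  The revealed and the hidden points form independent Poisson
  processes of intensities $p\lambda$ and $(1-p)\lambda$
  \cite[Section~5.1]{kingman}. Given the revealed points, a code of
  rate $R+\epsilon$ has at most $2^{T(R+\epsilon)}$ possible outputs.
  So \eqref{eq:converse} holds with $N$ replaced by the number of
  hidden points, and the converse follows as before.

  For the direct part, let $R>-(1-p)\lambda\log D$, and choose a real
  number $\tilde R$ with
  \begin{equation*}
    -\lambda\log D-R<\tilde R<-p\lambda\log D.
  \end{equation*}
  Use Scheme~3 with $M=\lfloor2^{TR}\rfloor-1$ and
  $L=\lceil2^{T\tilde R}\rceil$. Let $S$ be the number of revealed
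  points. Since $N/T\to\lambda$ and $S/T\to p\lambda$, we have
  $MLD^N\to\infty$ and $(L-1)D^S\to0$ in probability. By
  Lemma~\ref{lem:bin}, applied given $(N,S)$, the distortion equals
  $D$ with probability tending to $1$. It never exceeds $1$, so its
  expectation tends to $D$.
\end{IEEEproof}

\end{document}
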